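\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Bounds for quasi-unbiased Hadamard matrices: an eigenvalue approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Araya, Harada and Suda used Delsarte's theory of codes to obtain two upper
bounds on the number of mutually quasi-unbiased Hadamard matrices, together
with a necessary condition for equality in the first bound.
We show that all three assertions can be read off from the eigenvalues of one
Gram matrix. Only elementary linear algebra is needed.
The same eigenvalues lower the first bound by one for every order greater
than $8$. A short proof of the corresponding bounds for Type~II weakly
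unbiased Hadamard matrices is also given.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Hadamard matrices $H,K$ of order $n$ are called \emph{unbiased} when all
entries of $HK^T$ are $\pm\sqrt n$. The question of how many Hadamard matrices
can be pairwise unbiased belongs to the study of systems of lines with few
angles (see~\cite{CCKS}, \cite{DGS}). Allowing the entries of $HK^T$ to be $0$
or $\pm\sqrt a$ leads to \emph{quasi-unbiased} Hadamard matrices, a special
case of a notion of Nozaki and Suda~\cite{NS}.

The main theorem of Araya, Harada and Suda on these
matrices~\cite[Theorem~5.4]{AHS} has three parts: an absolute bound, a
condition for equality in that bound, and a linear programming bound.
Their proof passes to a self-complementary binary code and expands its
annihilator polynomial in Krawtchouk polynomials. The absolute bound then
comes from a rank estimate for characteristic matrices, the equality condition
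from a further argument on the coefficients of the expansion, and the last part
from the Krawtchouk recursion and Delsarte's linear programming
theorem~\cite{D}.

Other proofs of parts of the theorem are known. The absolute bound is contained
in an earlier theorem of Huang~\cite[Theorem~5.2]{Huang}, who adapted an
argument with tensor cubes due to Calderbank, Cameron, Kantor and
Seidel~\cite{CCKS}. It also follows from a theorem of Heged\"us~\cite{Heg},
proved by the polynomial method. Both arguments are dimension counts which give
the inequality alone. Heged\"us, Suda and Xiang~\cite[Theorem~1.3]{HSX} obtain
the equality condition as well, by Delsarte's theory of $Q$-polynomial
association schemes. The case $a=2n$ of the linear programming bound was
treated in~\cite[Theorem~4.1]{NS}, again by Delsarte's theorem.

In this paper, the three parts are proved by one computation. Like Huang, we
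cube the inner products of the rows. The additional observation is that the
\emph{columns} of Hadamard matrices remain orthogonal when the matrices are
stacked. Because of this, the Gram matrix of the triple products of coordinates
has just two eigenvalues, and both are explicit. The multiplicity of the first
gives the absolute bound, the sign of the second gives the linear programming
bound, and the vanishing of the second gives the equality condition.
The proofs of the bounds use no codes, orthogonal polynomials or association
schemes, and quote no earlier result.

Section~\ref{sec:pre} fixes the notation. In Section~\ref{sec:quasi}, we find
the eigenvalues (Lemma~\ref{lem:spec}), deduce the main theorem
(Theorem~\ref{thm:main}) and sharpen it slightly (Corollary~\ref{cor:sharp}).
Section~\ref{sec:II} treats the analogous bounds for Type~II weakly unbiased
Hadamard matrices (Theorem~\ref{thm:II}).

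%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:pre}

\subsection{Hadamard matrices}

We write $I_n$ for the identity matrix of order $n$. A square $(1,-1)$-matrix
$H$ of order $n$ is a \emph{Hadamard matrix} if $HH^T=nI_n$, or equivalently
$H^TH=nI_n$. Hadamard matrices $H_1,H_2,\ldots,H_f$ of order $n$ are
\emph{mutually quasi-unbiased with parameters $(l,a)$} if, whenever $i\ne j$,
each row of $H_iH_j^T$ has $l$ entries $\pm\sqrt a$ and $n-l$ entries $0$.
As in~\cite{AHS}, the parameters are written as
$(l,a)=((n/2\alpha)^2,4\alpha^2)$, where $\alpha$ is an integer with
$0<\alpha<n/2$. The degenerate value $\alpha=n/2$ is excluded, as it is
in~\cite[Theorem~5.1]{AHS}, since the $2^nn!$ signed row permutations of one
Hadamard matrix have the parameters $(1,n^2)$.

\subsection{The matrices $X$ and $Y$}

Given Hadamard matrices $H_1,H_2,\ldots,H_f$ of order $n$, let $X$ be the
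$fn\times n$ matrix obtained by placing them one below another. Let $Y$ be the
$fn\times\binom n3$ matrix obtained from $X$ by replacing each row
$x=(x_1,x_2,\ldots,x_n)$ with $(x_ix_jx_k)_{i<j<k}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds for quasi-unbiased Hadamard matrices}\label{sec:quasi}

Throughout this section, $H_1,H_2,\ldots,H_f$ are mutually quasi-unbiased
Hadamard matrices of order $n$ with parameters $((n/2\alpha)^2,4\alpha^2)$,
where $0<\alpha<n/2$. Put
\[
a=4\alpha^2,\qquad c=3n-2-a,\qquad m=(n-1)(n-2).
\]
Then $m>0$ and $m+c=n^2-a>0$.

\begin{lemma}\label{lem:spec}
The eigenvalues of $\frac6nYY^T$ are
\[
m+c \quad ((f-1)n\text{ times}),\qquad m-(f-1)c \quad (n\text{ times}).
\]
\end{lemma}

\begin{proof}
For rows $x,y$ of $X$, put $u_i=x_iy_i$ and $t=x\cdot y=\sum_i u_i$.
Since $u_i^2=1$,
\begin{equation}\label{eq:cube}
t^3=(3n-2)t+6\sum_{i<j<k}u_iu_ju_k .
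\end{equation}
Here $u_i$ arises once as $u_i^3$ and $3(n-1)$ times as $u_iu_j^2$.
Now $t^3-at$ equals $n(n^2-a)$ if $x,y$ are the same row, and it vanishes
otherwise, because then $t\in\{0,\pm\sqrt a\}$. Subtracting $at$ from both
sides of~\eqref{eq:cube} therefore gives
\[
n(m+c)I_{fn}=c\,XX^T+6\,YY^T .
\]
As $X^TX=\sum_iH_i^TH_i=fnI_n$, the eigenvalues of $XX^T$ are $0$
($(f-1)n$ times) and $fn$ ($n$ times). The lemma follows.
\end{proof}

We now obtain the main theorem.

\begin{theorem}[{\cite[Theorem~5.4]{AHS}}]\label{thm:main}
The number $f$ satisfies the following.
\begin{enumerate}[\rm (i)]
\item $f\le\lfloor\frac{n^2-3n+8}{6}\rfloor$, and $f=\frac{n^2-3n+8}{6}$ is
possible only when $4\alpha^2=3n-8$.
\item $f\le\lfloor\frac{n^2-4\alpha^2}{3n-4\alpha^2-2}\rfloor$, provided that
$3n-4\alpha^2-2>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first eigenvalue in Lemma~\ref{lem:spec} is nonzero, so
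\[
(f-1)n\le\rank(YY^T)\le\binom n3=\frac{nm}{6}.
\]
Thus $f\le 1+m/6=(n^2-3n+8)/6$. If equality holds, then the first eigenvalue
accounts for the whole rank, so the second is zero. Hence $m=(f-1)c=mc/6$.
This gives $c=6$, that is, $4\alpha^2=3n-8$.

(ii) Since $YY^T$ is positive semidefinite, the second eigenvalue is
nonnegative. This says that $fc\le m+c=n^2-4\alpha^2$.
\end{proof}

\begin{remark}
In the language of~\cite{AHS} and~\cite{D}, $Y$ is a third characteristic
matrix, and \eqref{eq:cube} is the formula for the Krawtchouk polynomial of
degree $3$. What shortens the proof is the relation $X^TX=fnI_n$. This relation
may fail for an arbitrary set of $(1,-1)$-vectors, so the bounds for general
codes in \cite[Section~3]{AHS}, \cite{Heg} and~\cite{HSX} are not reproved
here.
\end{remark}

The bound (i) is attained for $n=4$ and $n=8$ (see~\cite[Table~1]{AHS}).
For all larger orders, Lemma~\ref{lem:spec} lowers it by one.

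\begin{corollary}\label{cor:sharp}
If $n>8$, then $f\le\lfloor\frac{(n-1)(n-2)}{6}\rfloor$.
\end{corollary}

\begin{proof}
Suppose that $f>m/6$. Then $Y$ has more rows than columns, so $YY^T$ is
singular and $m=(f-1)c$. In particular $f\ge2$, and $c\ge6$ by
Theorem~\ref{thm:main}~(i). If $c\ge7$, then $m/6-1<f-1\le m/7$, so that
$m<42$, contrary to $n>8$. Hence $c=6$ and $a=3n-8$. As $l=n^2/a$ is an
integer, $3n-8$ divides $9n^2-(3n-8)(3n+8)=64$, which forces $n=24$.
But then $f-1=m/6=253/3$ is not an integer.
\end{proof}

For instance, the upper bounds $85$, $199$ and $361$ listed
in~\cite[Table~1]{AHS} for $(n,l,a)=(24,9,64)$, $(36,9,144)$ and $(48,9,256)$
become $84$, $198$ and $360$. The exceptional values $4,8,24$ also occur in
Huang's study of the distance-regular graphs attaining his
bound~\cite[Section~6]{Huang}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds for Type~II weakly unbiased Hadamard matrices}\label{sec:II}

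In this section, $a$ and $b$ denote even integers with $0<a<b<n/2$.
Hadamard matrices $H,K$ of order $n$ are \emph{Type~II weakly unbiased with
$\sigma(H,K)=\{2a,2b\}$} if $\{2a,2b\}$ is the set of absolute values of the
entries of $HK^T$. This is the normalization
of~\cite[Theorem~8.4 and Lemma~8.5]{AHS}. It is also the one to which the
formulas of~\cite[Theorem~8.6]{AHS} refer, although $\{a,b\}$ is printed there
in place of $\{2a,2b\}$. Put
\begin{align*}
D&=15n^2-30n+16-4(3n-2)(a^2+b^2)+16a^2b^2,\\
E&=5(n-2)-2a^2-2b^2 .
\end{align*}

\begin{theorem}[{\cite[Theorem~8.6]{AHS}}]\label{thm:II}
Let $H_1,H_2,\ldots,H_f$ be Hadamard matrices of order $n$, any two of which
are Type~II weakly unbiased with $\sigma(H_i,H_j)=\{2a,2b\}$. Then the
following hold.
\begin{enumerate}[\rm (i)]
\item $f\le\lfloor\frac{n^4-10n^3+55n^2-110n+184}{120}\rfloor$.
\item $f\le\lfloor\frac{(n^2-4a^2)(n^2-4b^2)}{D}\rfloor$, provided that $D>0$
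and $E\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z$ be defined like $Y$, with products of five distinct coordinates in
place of three. Take $t$ and $u_i$ as in the proof of Lemma~\ref{lem:spec},
and let $e_k$ be the $k$-th elementary symmetric function of
$u_1,u_2,\ldots,u_n$. The multinomial theorem and $u_i^2=1$ give
\[
t^5=(15n^2-30n+16)t+60(n-2)e_3+120e_5 .
\]
Indeed, the exponent patterns $(5)$, $(3,2)$, $(1,4)$, $(1,2,2)$ contribute
$1+10(n-1)+5(n-1)+30\binom{n-1}{2}$ to the coefficient of $u_i$, and the
patterns $(3,1,1)$, $(1,1,1,2)$ contribute $60+60(n-3)$ to that of
$u_iu_ju_k$. Together with~\eqref{eq:cube}, this yields
\[
t(t^2-4a^2)(t^2-4b^2)=Dt+12Ee_3+120e_5 .
\]
The left side vanishes for two different rows of $X$. Hence
\begin{equation}\label{eq:five}
\lambda I_{fn}=D\,XX^T+12E\,YY^T+120\,ZZ^T,
\end{equation}
where $\lambda=n(n^2-4a^2)(n^2-4b^2)>0$.

(i) Comparing ranks in~\eqref{eq:five} gives $fn\le n+\binom n3+\binom n5$.
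Division by $n$ gives the stated bound.

(ii) Since $E\ge0$, the matrix $\lambda I_{fn}-D\,XX^T$ is positive
semidefinite by~\eqref{eq:five}. As $X^TX=fnI_n$, one of its eigenvalues is
$\lambda-fnD$. Hence $f\le\lambda/(nD)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{9}

\bibitem{AHS}
M. Araya, M. Harada and S. Suda,
Quasi-unbiased Hadamard matrices and weakly unbiased Hadamard matrices:
a coding-theoretic approach,
\emph{Math. Comp.} \textbf{86} (2017), 951--984.
Statement numbers refer to arXiv:1504.01236.

\bibitem{CCKS}
A.R. Calderbank, P.J. Cameron, W.M. Kantor and J.J. Seidel,
$\mathbb{Z}_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean
line-sets,
\emph{Proc. London Math. Soc. (3)} \textbf{75} (1997), 436--480.

\bibitem{D}
P. Delsarte,
An algebraic approach to the association schemes of coding theory,
\emph{Philips Res. Rep. Suppl.} \textbf{10} (1973).

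\bibitem{DGS}
P. Delsarte, J.M. Goethals and J.J. Seidel,
Bounds for systems of lines, and Jacobi polynomials,
\emph{Philips Res. Rep.} \textbf{30} (1975), 91--105.

\bibitem{Heg}
G. Heged\"us,
Upper bounds for the size of set systems with a symmetric set of Hamming
distances, arXiv:2305.00433.

\bibitem{HSX}
G. Heged\"us, S. Suda and Z. Xiang,
Codes with symmetric distances, arXiv:2501.11461.

\bibitem{Huang}
J. Huang,
Sets of complex unit vectors with two angles and distance-regular graphs,
arXiv:1306.3213.

\bibitem{NS}
H. Nozaki and S. Suda,
Weighing matrices and spherical codes,
\emph{J. Algebraic Combin.} \textbf{42} (2015), 283--291.

\end{thebibliography}

\end{document}
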